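\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Commuting integrals of bounded order]
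{Superintegrable many-body systems \\ and commuting integrals of bounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a natural Hamiltonian with $n$ degrees of freedom that has $2n-1$
independent integrals of order at most $N$ in the momenta. We prove that, for every
$N\ge 2$, it may fail to have $n$ independent commuting integrals of order at most
$N$. Thus the Mishchenko--Fomenko principle, according to which non-commutative
integrability implies Liouville integrability in the same class of functions, is
false in each class of integrals of bounded order.

For $N\ge 21$, it fails even locally, for the rational Calogero--Moser system.
This system is maximally superintegrable by integrals of order at most
$\lceil\sqrt{6n}\,\rceil$, whereas for $n\ge5$ every complete commuting family
contains an integral of order greater than $n/4$. A similar gap occurs in a
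harmonic well, where all trajectories are closed.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Throughout, $M$ is a Riemannian manifold of dimension $n$ and $H$ is a natural
Hamiltonian on $T^*M$, i.e., the sum of the kinetic energy and a potential.
An {\it integral of order $\le N$} is a function on $T^*M$ that Poisson-commutes
with $H$ and is a polynomial of degree $\le N$ in the momenta. Its coefficients are
smooth and may be complex-valued. Functions are {\it independent} if their
differentials are linearly independent at some point. We say that $H$ is
\begin{itemize}
\item {\it $N$-superintegrable}, if it has $2n-1$ independent integrals of order
$\le N$;
\item {\it $N$-integrable}, if it has $n$ independent pairwise commuting integrals
of order $\le N$.
\end{itemize}

Mishchenko and Fomenko conjectured that a non-commutatively integrable system is
Liouville integrable by integrals of the same functional class \cite{MF}.
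Bolsinov and Jovanovi\'c proved this for smooth integrals \cite{BJ}. If the
integrals span a finite-dimensional Lie algebra, then a commuting family can be
found among the polynomials in them, by a theorem of Sadetov \cite{Sa}.
For integrals polynomial in the momenta, the natural classes are given by the
order, and the theory of superintegrable systems is organised accordingly
\cite{MPW}. For these classes, the conjecture becomes the following question.
\begin{center}
{\it Is every $N$-superintegrable Hamiltonian $N$-integrable?}
\end{center}
Since $H$ itself has order two, the question is of interest for $N\ge2$.

The answer is clearly positive if $n\le2$. In particular, the non-separable planar
system of Post and Winternitz \cite{PW} is not a counterexample. The answer is also
positive for $N=2$ and non-degenerate potentials on conformally flat $3$-manifolds,
where the variables separate by results of Kalnins, Kress, and Miller, see
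\cite{KKM}. In general, the relation between quadratic superintegrability and
separation of variables is one of the themes of the recent problem list \cite{BKM}.
We are not aware of an earlier answer to the question for any $N\ge2$.

In this article, we show that the answer is negative for all $N\ge 2$.

In Section~\ref{sec-CM}, we consider the Calogero--Moser Hamiltonian
\begin{equation}\label{CM}
H=\frac12\sum_{i=1}^n(p_i^2+\omega^2x_i^2)+\sum_{i<j}\frac{g^2}{(x_i-x_j)^2},
\qquad g>0,\quad \omega\ge0 .
\end{equation}
For $\omega=0$, it is $n$-integrable by Moser \cite{Mo} and maximally
superintegrable by Wojciechowski \cite{Wo}. We prove that if $n\ge 4N-2$, then it
has at most $N+3$ independent commuting integrals of order $\le N$, see
Theorem~\ref{bound}. This holds over every open subset of the configuration space,
and no symmetry of the integrals is assumed. On the other hand, $2n-1$ independent
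integrals exist already in order $O(\sqrt n)$, see Theorem~\ref{super}. Hence the
passage to a commuting family can raise the order from $N$ to a constant multiple
of $N^2$. In particular, we obtain local counterexamples for all $N\ge21$, see
Corollary~\ref{gap}.

In Section~\ref{sec-free}, we treat every $N\ge2$, using free identical particles
in a Euclidean space of large dimension. The configuration space is a flat manifold
whose geodesic flow is $N$-superintegrable and has fewer than $n/5$ independent
commuting integrals of order $\le N$, see Theorem~\ref{all-N}. These examples are of
global nature.

Both proofs rest on the same observation. Integrals of low order are polynomials in
polarised power sums, and there are no relations of low degree among these sums.
The bracket of two integrals involves power sums of higher degree, which occur in
neither of them. The coefficients of these new variables have to vanish, and this
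is a commutativity condition for functions of a single particle.

We do not settle the Mishchenko--Fomenko conjecture for polynomial integrals of
unrestricted order. All our examples are Liouville integrable in a sufficiently
high order. It would also be interesting to know whether the order required for
integrability admits any bound in terms of $N$ alone.

\section{Setup and notation}\label{setup}

We use the bracket with $\{x_i,p_j\}=\delta_{ij}$. The simple $\SL_2$-module of
binary forms of degree $h$ is denoted by $V_h$.

\subsection{The flat Killing equation}
The group $\SL_2=\SL_2(\C)$ acts on $\C[x,p]=\C[x_1,\dots,x_n,p_1,\dots,p_n]$ by
the same linear substitution in each pair $(x_i,p_i)$. A polynomial of bidegree
$(a,b)$ in $(x,p)$ has weight $b-a$, and the raising operator is
$\se=\sum_i p_i\,\partial/\partial x_i$. The following lemma is classical.

\begin{lm}\label{killing}
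Let $U\subset\R^n$ be open and connected. Let $F$ be a smooth function on $T^*U$
that is a form of degree $j$ in $p$. Then the derivatives of order $j+1$ of the
coefficients of $F$ are constant linear combinations of the derivatives of order
$j$ of the coefficients of\/ $\se F$. If\/ $\se F=0$, then $F\in\C[x,p]$, and $F$ is
a sum of highest weight vectors of bidegrees $(a,j)$ with $a\le j$.
\end{lm}
\begin{proof}
The operator $\se$ is injective on vectors of negative weight, in particular on the
polynomials of bidegree $(j+1,j)$. Apply a left inverse to the Taylor expansion in
$x$ at any point of $U$. The second claim follows from the first.
\end{proof}

\subsection{Polarised power sums}\label{subs-power}
Let $\cP=\bigoplus_{j\ge0}\cP_j$ be the algebra of polynomials on $T^*\C^k$, graded
by the total degree, and $\cP_+=\bigoplus_{j\ge 1}\cP_j$. Set
$\cA=(\cP^{\otimes d})^{S_d}$. For $\varphi\in\cP$, put
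\[
s(\varphi)=\varphi(z_1)+\ldots+\varphi(z_d)\in\cA, \qquad z_i\in T^*\C^k .
\]
Then $\{s(\varphi),s(\psi)\}=s(\{\varphi,\psi\})$. The next fact is well known.

\begin{lm}\label{free}
The homomorphism of graded algebras $S(\cP_+)\to\cA$ induced by $s$ is bijective in
degrees $\le d$.
\end{lm}
\begin{proof}
A basis of $\cA$ is given by the $S_d$-orbit sums of the products
$\varphi_1(z_1)\cdots\varphi_r(z_r)$, where $r\le d$ and
$\{\varphi_1,\dots,\varphi_r\}$ is a multiset of non-constant monomials.
In degrees $\le d$, the condition $r\le d$ holds automatically. The product
$s(\varphi_1)\cdots s(\varphi_r)$ is a positive multiple of the corresponding orbit
sum plus a combination of orbit sums with smaller $r$.
\end{proof}

\subsection{The Calogero--Moser space}\label{subs-CM}
Let $\cC$ be the variety of conjugacy classes of pairs of complex $n\times n$
matrices $(X,P)$ such that $\rk([X,P]+\sqrt{-1}\,g\,{\rm Id})=1$. Its coordinate
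ring $R$ is generated by the traces of words in $X$ and $P$. Let $R_{\le m}$ be the
span of the products of traces with at most $m$ letters in total. The group $\SL_2$
acts on $\cC$ by linear substitutions in $(X,P)$ and preserves each $R_{\le m}$.
Let $\C^n_{\sf reg}$ be the set of points with distinct coordinates. We need the
following results.

\begin{itemize}
\item[{\sf (C1)}] The variety $\cC$ is smooth, irreducible, affine, and symplectic
of dimension $2n$. It is diffeomorphic to the Hilbert scheme of $n$ points in
$\C^2$, and hence simply connected \cite{Wi,Na}.
\item[{\sf (C2)}] Let $\cC^0\subset\cC$ be the open subset where $X$ has distinct
eigenvalues. The formulas
\[
X={\rm diag}(x_1,\dots,x_n),\qquad P_{ii}=p_i,\qquad
P_{ij}=\sqrt{-1}\,g/(x_i-x_j)\quad (i\ne j)
\]
define a symplectic isomorphism $T^*\C^n_{\sf reg}/S_n\cong\cC^0$. The Hamiltonian
\eqref{CM} equals $\frac12\tr(P^2+\omega^2X^2)$, and its flow is $\dot X=P$,
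$\dot P=-\omega^2X$ \cite{KKS,Wi}.
\item[{\sf (C3)}] One has $\{R_{\le l},R_{\le m}\}\subset R_{\le l+m-2}$, and
$\gr R\cong\C[x,p]^{S_n}$ as graded Poisson algebras and $\SL_2$-modules. The trace
of a word with $a$ letters $X$ and $b$ letters $P$ has the image
$\sum_i x_i^ap_i^b$ in $\gr_{a+b}R$ \cite{EG,GG}.
\end{itemize}

For $u=(a,b)\in\Z_{\ge0}^2$, set $|u|=a+b$. Define the polarisations
$T_u=T_u(X,P)\in R$ by
\[
\tr(\alpha X+\beta P)^j=\sum_{a+b=j}\binom{j}{a}\alpha^a\beta^b\,T_{(a,b)} .
\]
The $T_u$ with $|u|=j$ span a copy of $V_j$. Put $c(u,v)=u_1v_2-u_2v_1$.
By {\sf (C3)},
\begin{equation}\label{bracket}
\{T_u,T_v\}\in c(u,v)\,T_{u+v-(1,1)}+R_{\le |u|+|v|-3}.
\end{equation}
Here $u+v-(1,1)\in\Z^2_{\ge0}$ whenever $c(u,v)\ne0$.

Let $\cS=\C[t_u\mid |u|\ge1]=S(\bigoplus_{j\ge1}V_j)$ be the polynomial ring graded
by $\deg t_u=|u|$. The homomorphism $\pi\!:\cS\to R$ with $\pi(t_u)=T_u$ is
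$\SL_2$-equivariant. By {\sf (C3)} and Lemma~\ref{free} with $k=1$ and $d=n$,
\begin{equation}\label{stable}
\pi\!:\cS_{\le m}\to R_{\le m}\ \text{ is bijective for }\ m\le n .
\end{equation}

\section{Integrals of the Calogero--Moser system}\label{sec-CM}

In this section, $H$ is given by \eqref{CM}. A {\it local integral\/} is an integral
defined on $T^*U$, where $U$ is an open ball in $\R^n\cap\C^n_{\sf reg}$. We show
first that all local integrals come from $R$.

\begin{lm}\label{extend}
Every local integral $F$ extends to a holomorphic function on $\cC$ that is
invariant under the flow of $H$.
\end{lm}
\begin{proof}
Write $F=\sum_{j\le N}F_j$, where $F_j$ is a form of degree $j$ in $p$. If $W$ is
the potential, then $\{F,H\}=0$ implies
\begin{equation}\label{recursion}
\se F_j=\sum_i\frac{\partial W}{\partial x_i}\,
\frac{\partial F_{j+2}}{\partial p_i}.
\end{equation}
By Lemma~\ref{killing}, the coefficients of $F_j$ are obtained from those of
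$F_{j+2}$ and from $W$ by differentiations, ring operations, and integrations of
closed $1$-forms. Descending induction on $j$ shows that they are analytic and can
be continued along every path in $\C^n_{\sf reg}$. Thus $F$ defines a multivalued
holomorphic function on $\cC^0$. All its branches are annihilated by the Hamiltonian
vector field $\xi$ of $H$.

Consider the hypersurface $\Delta=\cC\setminus\cC^0$. We claim that no irreducible
component of $\Delta$ is invariant under the flow. The flow takes $X$ to $X+\tau P$
if $\omega=0$, and to $X\cos\omega\tau+\omega^{-1}P\sin\omega\tau$ if $\omega>0$.
Letting $\tau\to\infty$ in the first case and taking $\tau=\pi/(2\omega)$ in the
second, we see that on an invariant component both $X$ and $P$ have a multiple
eigenvalue. The algebra $\C[x,p]^{S_n}$ is finite over
$\C[x]^{S_n}\otimes\C[p]^{S_n}$. By {\sf (C3)}, the characteristic polynomials of
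$X$ and $P$ therefore define a finite morphism $\cC\to\C^{2n}$. Hence the two
discriminants vanish simultaneously only in codimension two, and the claim follows.

Let $\Sigma\subset\Delta$ consist of the singular points of $\Delta$ and the points
where $\xi$ is tangent to $\Delta$. By the claim, $\Sigma$ has codimension $\ge2$ in
$\cC$. Near a point of $\Delta\setminus\Sigma$, choose coordinates $(\tau,w)$ on a
polydisc such that $\xi=\partial/\partial\tau$ and $\Delta=\{\tau=0\}$. Each branch
of $F$ is independent of $\tau$. It is therefore single-valued there and extends
across $\Delta$. Thus $F$ can be continued along every path in
$\cC\setminus\Sigma$, which is simply connected by {\sf (C1)}. So $F$ is
single-valued, and it extends to $\cC$ by Hartogs' theorem.
\end{proof}

\begin{prop}\label{local}
Every local integral of order $\le N$ is a sum of elements of $R$, each of which
lies in a submodule $V_h\subset R_{\le m}$ for some $h,m$ with $m+h\le 2N$.
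\end{prop}
\begin{proof}
An element $G\in R_{\le m}$ of weight $h$ is a linear combination of products of
traces with $a$ letters $X$ and $b$ letters $P$, where $a+b\le m$ and $b-a=h$.
Such a product has order $\le b$, and its part of degree $b$ in $p$ is obtained by
replacing $P$ with ${\rm diag}(p_1,\dots,p_n)$. Hence
\begin{itemize}
\item[$(*)$] $G$ has order $\le(m+h)/2$, and its part of degree $(m+h)/2$ in $p$ is
its image in $\gr_mR$.
\end{itemize}

Let $F=\sum_{j\le N}F_j$ be a local integral. We argue by induction on $N$.
By \eqref{recursion} and Lemma~\ref{killing}, $F_N=\sum_{a=0}^N\sigma_a$, where each
nonzero $\sigma_a\in\C[x,p]$ is a highest weight vector of bidegree $(a,N)$.
By Lemma~\ref{extend} and {\sf (C2)}, all $\sigma_a$ are $S_n$-invariant. If
$\omega>0$, then the flow at time $\pi/\omega$ is $(x,p)\mapsto(-x,-p)$. In this
case, Lemma~\ref{extend} shows also that $\sigma_a=0$ unless $N-a$ is even.

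Suppose that $\sigma_a\ne0$, and set $m=N+a$, $h=N-a$. By complete reducibility,
there is a submodule $V_h\subset R_{\le m}$ with a highest weight vector that maps
to $\sigma_a\in\gr_mR$. The field $\xi$ acts on binary forms as
$p\,\partial_x-\omega^2x\,\partial_p$. It annihilates $p^h$ if $\omega=0$, and
$(p^2+\omega^2x^2)^{h/2}$ if $h$ is even. In both forms, the highest weight vector
$p^h$ occurs with coefficient one. By $(*)$, our submodule contains an integral
$G_a$ of order $\le N$ whose part of degree $N$ in $p$ is $\sigma_a$. Then
$F-\sum_aG_a$ is a local integral of order $\le N-1$, and it is zero if $N=0$.
\end{proof}

\begin{cl}\label{variables}
Suppose that $2N\le n$. Then every local integral of order $\le N$ equals
$\pi(\Phi)$, where $\Phi\in\cS_{\le2N}$ involves only the variables $t_u$ with
$|u|\le N$.
\end{cl}
\begin{proof}
In view of Proposition~\ref{local} and \eqref{stable}, it suffices to consider a
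submodule $V_h\subset\cS_{\le m}$ with $m+h\le2N$. The module $\cS_{\le m}$ is the
direct sum of the products $\bigotimes_jS^{k_j}V_j$ with $D:=\sum_j jk_j\le m$.
If $k_l>0$, then such a product is a quotient of
$V_l\otimes V_1^{\otimes(D-l)}$. By the Clebsch--Gordan rule, it can contain $V_h$
only if $h\ge l-(D-l)$. This gives $l\le(D+h)/2\le N$.
\end{proof}

\begin{thm}\label{bound}
Suppose that $N\ge1$ and $n\ge4N-2$. If $F_1,\dots,F_r$ are independent pairwise
commuting local integrals of order $\le N$, then $r\le N+3$.
\end{thm}
\begin{proof}
Write $F_i=\pi(\Phi_i)$ as in Corollary~\ref{variables}. Let $l\le N$ be the largest
degree of a variable that occurs in some $\Phi_i$. Set
\[
I=\{u\in\Z_{\ge0}^2\mid 1\le|u|\le l\},\qquad K=\C(t_u\mid u\in I).
\]
The polynomials $\Phi_i$ are algebraically independent. Hence their gradients span
an $r$-dimensional $K$-subspace $L\subset K^I$.

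For $u,v\in I$, let $B_{uv}\in\cS_{\le|u|+|v|-2}$ be the preimage of $\{T_u,T_v\}$
under $\pi$. Consider the $K$-bilinear map
\[
B\!:K^I\times K^I\to K[t_w\mid |w|>l],\qquad
B(\alpha,\beta)=\sum_{u,v\in I}\alpha_u\beta_vB_{uv}.
\]
Its value on the gradients of $\Phi_i$ and $\Phi_j$ belongs to $\cS_{\le4N-2}$ and
is mapped by $\pi$ to $\{F_i,F_j\}=0$. Since $4N-2\le n$, this value is zero by
\eqref{stable}. Thus $B(L,L)=0$.

Order $\Z_{\ge0}^2$ first by $|u|$ and then by the first coordinate. This order is
compatible with addition. The {\it leader} of a nonzero $\alpha\in K^I$ is the
largest $u$ with $\alpha_u\ne0$. By Gaussian elimination, the vectors of $L$ have
exactly $r$ different leaders. By the choice of $l$, one of them, say $u$, has
$|u|=l$. Let $v$ be any leader with $|v|\ge3$. We show that $c(u,v)=0$.

Assume the contrary and set $w=u+v-(1,1)$. Then $|w|=l+|v|-2>l$, so $t_w$ is a
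polynomial variable over $K$. Choose $\alpha,\beta\in L$ with leaders $u,v$ and
$\alpha_u=\beta_v=1$. Only the pairs $u'\le u$, $v'\le v$ contribute to
$B(\alpha,\beta)$. For such a pair, we have $|u'|+|v'|-3<|w|$. By \eqref{bracket}
and \eqref{stable}, the variable $t_w$ can occur in $B_{u'v'}$ only if
$u'+v'=u+v$, i.e., only if $u'=u$ and $v'=v$. Hence the coefficient of $t_w$ in
$B(\alpha,\beta)$ equals $c(u,v)\ne0$, a contradiction.

Therefore all leaders $v$ with $|v|\ge3$ are proportional to $u$, and there is at
most one of them for each value $|v|=3,\dots,l$. There are five indices with
$1\le|v|\le2$. Thus $r\le 5+(l-2)\le N+3$ if $l\ge2$. If $l=1$, then $r\le2$.
\end{proof}

Next we construct non-commuting integrals of low order. We use the plane case of the
Alexander--Hirschowitz theorem \cite{AH}: if $m\ge5$ and $3n\le\binom{m+2}{2}$, then
the values and the first derivatives of a polynomial of degree $\le m$ at $n$
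general points of $\C^2$ can be prescribed arbitrarily.

\begin{thm}\label{super}
Suppose that $m\ge5$ and $3n\le\binom{m+2}{2}$. Then $H$ is $m$-superintegrable if
$\omega=0$, and $2m$-superintegrable if $\omega>0$. The integrals can be chosen
real.
\end{thm}
\begin{proof}
Consider the functions $\sum_i\varphi(x_i,p_i)$ with $\deg\varphi\le m$. Their
differentials are given by the gradients of $\varphi$ at the $n$ points
$(x_i,p_i)$. By the interpolation theorem, they span the cotangent space at a
general point. In view of {\sf (C3)}, the $T_u$ with $|u|\le m$ generate a field of
transcendence degree $2n$.

We use the centre of mass as a clock. Set $x_0=\tr X$, $p_0=\tr P$, and
\[
Y=p_0X-x_0P,\qquad Z=p_0P+\omega^2x_0X .
\]
Since $\dot x_0=p_0$ and $\dot p_0=-\omega^2x_0$, we have $\dot Y=\dot Z=0$. Hence
$T_{(a,b)}(Y,Z)$ is an integral of order $\le a+2b$. It is real for real $x,p$,
because $Y$ and $Z$ are then Hermitian.

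Let $E$ be the field generated by these integrals with $a+b\le m$. It contains
$\tr Z=p_0^2+\omega^2x_0^2$. Thus $E(x_0,p_0)$ has transcendence degree $\le1$ over
$E$. The substitution $(X,P)\mapsto(Y,Z)$ is invertible over $\C(x_0,p_0)$, so
$E(x_0,p_0)$ contains all $T_u(X,P)$ with $|u|\le m$. Therefore $E$ has
transcendence degree $\ge2n-1$ over $\C$. This gives $2n-1$ independent integrals of
order $\le 2m$.

If $\omega=0$, the same argument applies with $P$ in place of $Z$, and
$T_{(a,b)}(Y,P)$ has order $\le a+b\le m$.
\end{proof}

\begin{cl}\label{gap}
{\sf (i)} Let $n\ge5$ and $m=\lceil\sqrt{6n}\,\rceil$. Then $H$ is
$m$-superintegrable for $\omega=0$ and $2m$-superintegrable for $\omega>0$.
If $N\le(n+2)/4$, then $H$ is not $N$-integrable over any open subset of the
configuration space.

{\sf (ii)} Let $N\ge21$, $n=4N-2$, and $\omega=0$. Then $H$ is $N$-superintegrable
and is not $N$-integrable, even locally.
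\end{cl}
\begin{proof}
{\sf (i)} Theorem~\ref{super} applies, since $3n\le m^2/2$. If $H$ were
$N$-integrable over an open set, then Theorem~\ref{bound} would give
$n\le N+3\le(n+14)/4$, i.e., $n\le4$.

{\sf (ii)} The inequality $3(4N-2)\le\binom{N+2}{2}$ is equivalent to
$N^2-21N+14\ge0$. Use Theorem~\ref{super} with $m=N$ and part {\sf (i)}.
\end{proof}

\begin{rmk}
Let $\omega=0$. The integrals $\tr P,\dots,\tr P^N$ commute and are independent for
$N\le n$. Hence the bound of Theorem~\ref{bound} is sharp up to the summand $3$, and
the least order of integrability lies between $n/4$ and $n$. If $H$ is
$N$-superintegrable and $2N\le n$, then $2n-1\le N(N+3)/2$ by
Corollary~\ref{variables}. So the least order of superintegrability grows exactly
like $\sqrt n$.
\end{rmk}

\section{Configuration spaces of free particles}\label{sec-free}

Fix $N\ge2$. Let $c_N=\frac1{N+1}\binom{2N}{N}$ be the Catalan number and
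$\delta=c_N/(2N)!$. In this section, $k$ is a large even integer, and the constants
implied by the $O$-notation depend only on $N$. Set
\[
d=\left\lfloor\tfrac13\,\delta k^{2N-1}\right\rfloor,\qquad
M=\R\times\bigl(\{(x_1,\dots,x_d)\in(\R^k)^d\mid x_i\ne x_j\text{ for }i\ne j\}
/S_d\bigr).
\]
Then $M$ is a flat Riemannian manifold of dimension
$n=dk+1=\frac13\delta k^{2N}+O(k)$. Let $(x_0,p_0)$ be the coordinates on the
cotangent bundle of the factor $\R$, and
$H=\frac12(p_0^2+\sum_{j=1}^d|p_j|^2)$ the geodesic Hamiltonian.

We need two lemmas. The first one and its proof by a stationarity argument are due
to Blomenhofer and Casarotti \cite{BC}.

\begin{lm}\label{translates}
Let $W$ be a simple $\GL_k$-module and $L\subset W$ a subspace of dimension
$\ell\ge1$. If $(d+\ell)\ell\le\dim W$, then the sum $g_1L+\ldots+g_dL$ is direct
for general $g_1,\dots,g_d\in\GL_k$.
\end{lm}
\begin{proof}
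Put $J(g_1,\dots,g_j)=L\cap(g_1L+\ldots+g_jL)$, and let $i_j$ be the dimension of
this space for general $g_1,\dots,g_j$. Then $i_j\le i_{j+1}\le\ell$. If the
assertion fails, then $i_{d-1}>0$. Hence $0<i_j=i_{j+1}$ for some
$j\le d+\ell-2$. For this $j$ and general arguments,
\[
J(g_1,\dots,g_j)=J(g_1,\dots,g_{j+1})=J(g_2,\dots,g_{j+1}).
\]
Iterating, we obtain $J(g_1,\dots,g_j)=J(g_{j+1},\dots,g_{2j})$. Thus a general sum
of $j$ translates of $L$ contains a fixed subspace $J\ne0$. It then contains any
given finite collection of translates of $J$. Since $W$ is simple, this sum equals
$W$. So $\dim W\le j\ell<(d+\ell)\ell$, a contradiction.
\end{proof}

The second lemma concerns the algebra $\cP$ of Section~\ref{subs-power}.

\begin{lm}\label{abelian}
Let $A\subset(\cP_{2N})^{\SL_2}$ be a subspace such that $\{A,A\}=0$. Then
\[
\dim A\le 4^{-N}\delta k^{2N}+O(k^{2N-1}).
\]
\end{lm}
\begin{proof}
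Let $x^1,\dots,x^k,p^1,\dots,p^k$ be the coordinates on $T^*\C^k$. For
$1\le i\le k/2$, let $U_{\pm i}\subset\cP_1$ be spanned by
$x^{2i-1}\pm\sqrt{-1}\,x^{2i}$ and $p^{2i-1}\pm\sqrt{-1}\,p^{2i}$. Each $U_a$ is a
simple $\SL_2$-module. The bracket pairs $U_a$ with $U_{-a}$ non-degenerately, and
$\{U_a,U_b\}=0$ for $b\ne-a$. The standard maximal torus $T\subset{\rm SO}_k(\C)$
acts on $U_{\pm i}$ with the weight $\pm\varepsilon_i$. It preserves the bracket and
commutes with $\SL_2$. The commutative subspaces of a given dimension form a
projective $T$-variety. By Borel's fixed point theorem, we may assume that $A$ is
$T$-stable.

By a {\it signed set} we mean a set $S$ of $2N$ indices $a$ with distinct absolute
values. Let $\bar S$ be the set of these absolute values. The product
$U_S=\bigotimes_{a\in S}U_a$ is a full weight space of $T$ in $\cP_{2N}$, and
$\dim(U_S)^{\SL_2}=c_N$. The other weight spaces are spanned by monomials with a
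repeated absolute value of an index, so their total dimension is $O(k^{2N-1})$.
Let $\cF$ be the family of all $S$ with $A\cap U_S\ne0$. Then
\begin{equation}\label{count}
\dim A\le c_N\,\#\cF+O(k^{2N-1}).
\end{equation}

Suppose that $S,S'\in\cF$, $i\in S$, $-i\in S'$, and $\bar S\cap\bar S'=\{i\}$.
Take nonzero $\varphi\in A\cap U_S$ and $\psi\in A\cap U_{S'}$. Write
$\varphi=y_1\varphi_1+y_2\varphi_2$ and $\psi=y_1'\psi_1+y_2'\psi_2$, where
$y_1,y_2$ and $y_1',y_2'$ are dual bases of $U_i$ and $U_{-i}$. Since $\varphi$ is
$\SL_2$-invariant and $U_i$ is simple, $\varphi_1$ and $\varphi_2$ are linearly
independent. The same holds for $\psi_1$ and $\psi_2$. The two pairs depend on
disjoint sets of variables, which commute with each other. Hence
$\{\varphi,\psi\}=\varphi_1\psi_1+\varphi_2\psi_2\ne0$, which is impossible.

Consequently, if a positive index $i$ belongs to some $S\in\cF$, then for every
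$S'\in\cF$ containing $-i$ the set $\bar S'$ meets $\bar S\setminus\{i\}$. There are
only $O(k^{2N-2})$ such sets $S'$. Remove them for all such $i$, which discards
$O(k^{2N-1})$ members of $\cF$. In the remaining family, each absolute value occurs
with at most one sign. Thus $\#\cF\le\binom{k/2}{2N}+O(k^{2N-1})$, and the lemma
follows from \eqref{count}.
\end{proof}

\begin{thm}\label{all-N}
Let $N\ge2$. For all sufficiently large even $k$, the geodesic flow of $M$ is
$N$-superintegrable, and it has fewer than $n/5$ independent pairwise commuting
integrals of order $\le N$.
\end{thm}
\begin{proof}
{\sf (1)} For $1\le j\le d$, the quantities $p_j$, $y_j=p_0x_j-x_0p_j$, and
$\Lambda_j=x_j\wedge p_j$ are conserved and linear in the momenta. Therefore $p_0$
and the components of the tensors
\[
G_1=\sum_j\Lambda_j^{\otimes N},\qquad
G_2=\sum_j\Lambda_j^{\otimes(N-1)}\otimes p_j,\qquad
G_3=\sum_j\Lambda_j^{\otimes(N-1)}\otimes y_j
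\]
are real integrals of order $\le N$ on $T^*M$. We show that they define an immersion
of the hypersurface $x_0=0$ at a general point. This yields $2n-1$ independent
integrals.

The tensor $G_1$ takes values in the simple $\GL_k$-module $W$ with highest weight
$(N,N)$. The tensors $G_2,G_3$ take values in the simple module $W'$ with highest
weight $(N,N-1)$. Both shapes have $c_N$ standard tableaux. By the hook-content
formula,
\[
\dim W=\delta k^{2N}+O(k^{2N-1}),\qquad
\dim W'=2N\delta k^{2N-1}+O(k^{2N-2}).
\]
Let $L_j\subset W$ be the image of the differential of
$(x,p)\mapsto(x\wedge p)^{\otimes N}$ at $(x_j,p_j)$. Let $\Pi_j$ be the plane
spanned by $x_j,p_j$, and $L_j'=\Lambda_j^{\otimes(N-1)}\otimes\Pi_j\subset W'$.
Then $\dim L_j=2k-3$ and $\dim L'_j=2$. As $\GL_k$ acts transitively on the pairs of
linearly independent vectors, these are general translates of two fixed subspaces.
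By the choice of $d$, Lemma~\ref{translates} applies to both of them for large $k$.
Hence the sums $\sum_jL_j$ and $\sum_jL_j'$ are direct at a general point. We may
choose this point real and with $p_0\ne0$.

Take a tangent vector $(\dot p_0,\dot x_j,\dot p_j)$ to the hypersurface that is
annihilated by $dp_0$, $dG_1$, $dG_2$, and $dG_3$. Then $\dot p_0=0$. The equation
$dG_1=0$ gives $\dot\Lambda_j=0$ for all $j$, whence $\dot x_j,\dot p_j\in\Pi_j$.
The remaining equations now read
\[
\sum_j\Lambda_j^{\otimes(N-1)}\otimes\dot p_j=0,\qquad
p_0\sum_j\Lambda_j^{\otimes(N-1)}\otimes\dot x_j=0 .
\]
They imply that $\dot x_j=\dot p_j=0$ for all $j$, as required.

{\sf (2)} Let $F_1,\dots,F_r$ be independent commuting integrals of order $\le N$.
Lift them to the space of ordered configurations, which is connected. There they
satisfy $\se F_i=0$. By Lemma~\ref{killing}, each $F_i$ belongs to the graded algebra
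$\cB=\C[x_0,p_0]\otimes\cA$ and has degree $\le2N$. Its component $F_i^\bullet$ of
degree $2N$ has weight zero and is annihilated by $\se$. So $F_i^\bullet$ is
$\SL_2$-invariant. Furthermore, $\{F_i^\bullet,F_j^\bullet\}=0$.

Let $\gm\subset\cB$ be the ideal spanned by the homogeneous elements of positive
degree. We have $d\ge4N-2$ for large $k$. By Lemma~\ref{free}, the map
$s\!:\cP_j\to(\gm/\gm^2)_j$ is an isomorphism of $\SL_2$-modules for
$2\le j\le4N-2$. Hence
\[
F_i^\bullet\in s(\varphi_i)+\gm^2\quad\text{ with }\quad
\varphi_i\in(\cP_{2N})^{\SL_2}.
\]
Since $\{\cB_{2N},\gm\}\subset\gm$, the Leibniz rule gives
$\{\cB_{2N},\gm^2\}\subset\gm^2$. It follows that
$s(\{\varphi_i,\varphi_j\})\in\gm^2$, i.e., $\{\varphi_i,\varphi_j\}=0$. Thus
Lemma~\ref{abelian} applies to the span $A$ of the $\varphi_i$.

All $F_i$ lie in the algebra generated by $s(A)$, $x_0$, $p_0$, and the spaces
$s(\cP_j)$ with $j<2N$. Comparing transcendence degrees, we obtain
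\[
r\le\dim A+O(k^{2N-1})\le\tfrac1{16}\,\delta k^{2N}+O(k^{2N-1})
=\bigl(\tfrac3{16}+O(k^{-1})\bigr)\,n .
\]
This is less than $n/5$ for large $k$.
\end{proof}

\begin{rmk}
A separation of variables for a geodesic flow, orthogonal or not, provides $n$
independent commuting integrals of order $\le2$. For $N=2$, Theorem~\ref{all-N}
therefore gives a quadratically superintegrable flow for which no separation of
variables is associated with globally defined Killing tensors. The manifold $M$ is
flat and incomplete, and the variables do separate locally. We do not know whether
local counterexamples, as in Corollary~\ref{gap}{\sf (ii)}, exist for
$2\le N\le20$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AH} J.~Alexander and A.~Hirschowitz,
Polynomial interpolation in several variables,
{\it J. Algebraic Geom.} {\bf 4} (1995), 201--222.

\bibitem{BC} A.\,T.~Blomenhofer and A.~Casarotti,
Nondefectivity of invariant secant varieties, arXiv:2312.12335.

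\bibitem{BJ} A.\,V.~Bolsinov and B.~Jovanovi\'c,
Noncommutative integrability, moment map and geodesic flows,
{\it Ann. Global Anal. Geom.} {\bf 23} (2003), 305--322.

\bibitem{BKM} A.\,V.~Bolsinov, A.\,Yu.~Konyaev, and V.\,S.~Matveev,
Research problems on relations of integrable systems, Liouville foliations, and
Nijenhuis geometry, arXiv:2611.39065.

\bibitem{EG} P.~Etingof and V.~Ginzburg,
Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra
homomorphism, {\it Invent. Math.} {\bf 147} (2002), 243--348.

\bibitem{GG} W.\,L.~Gan and V.~Ginzburg,
Almost-commuting variety, $\mathcal D$-modules, and Cherednik algebras,
{\it Int. Math. Res. Pap.} (2006), Art. ID 26439.

\bibitem{KKM} E.\,G.~Kalnins, J.\,M.~Kress, and W.~Miller Jr.,
{\it Separation of Variables and Superintegrability}, IOP Publishing, 2018.

\bibitem{KKS} D.~Kazhdan, B.~Kostant, and S.~Sternberg,
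Hamiltonian group actions and dynamical systems of Calogero type,
{\it Comm. Pure Appl. Math.} {\bf 31} (1978), 481--507.

\bibitem{MPW} W.~Miller Jr., S.~Post, and P.~Winternitz,
Classical and quantum superintegrability with applications,
{\it J. Phys. A} {\bf 46} (2013), 423001.

\bibitem{MF} A.\,S.~Mishchenko and A.\,T.~Fomenko,
Generalized Liouville method of integration of Hamiltonian systems,
{\it Funct. Anal. Appl.} {\bf 12} (1978), 113--121.

\bibitem{Mo} J.~Moser,
Three integrable Hamiltonian systems connected with isospectral deformations,
{\it Adv. Math.} {\bf 16} (1975), 197--220.

\bibitem{Na} H.~Nakajima,
{\it Lectures on Hilbert Schemes of Points on Surfaces},
Amer. Math. Soc., 1999.

\bibitem{PW} S.~Post and P.~Winternitz,
A nonseparable quantum superintegrable system in 2D real Euclidean space,
arXiv:1101.5405.

\bibitem{Sa} S.\,T.~Sadetov,
A proof of the Mishchenko--Fomenko conjecture,
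{\it Dokl. Math.} {\bf 70} (2004).

\bibitem{Wi} G.~Wilson,
Collisions of Calogero--Moser particles and an adelic Grassmannian,
{\it Invent. Math.} {\bf 133} (1998), 1--41.

\bibitem{Wo} S.~Wojciechowski,
Superintegrability of the Calogero--Moser system,
{\it Phys. Lett. A} {\bf 95} (1983), 279--281.

\end{thebibliography}

\end{document}
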